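\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\op}{\operatorname}
\newcommand{\Hom}{\op{Hom}}\newcommand{\End}{\op{End}}\newcommand{\Ext}{\op{Ext}}
\newcommand{\Ker}{\op{Ker}}\newcommand{\Cok}{\op{Cok}}\newcommand{\im}{\op{Im}}
\newcommand{\add}{\op{add}}\newcommand{\rad}{\op{rad}}\newcommand{\md}{\op{mod}}
\newcommand{\gl}{\op{gl.dim}}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\sect}[1]{\par\bigskip\noindent{\large\bf #1}\par\nobreak}
\newcommand{\pf}{\par\smallskip\noindent{\sc Proof}\ }
\newcommand{\qed}{\hfill$\Box$\par}
\begin{document}

\begin{center}
{\large Representation type and the global dimension of endomorphism rings}
\footnote{2020 {\it Mathematics Subject Classification.} Primary 16E10, 16G60; Secondary 16G10.}
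\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\sc Abstract.}
For a module $M$ over a finite dimensional algebra $\Lambda$, let $r_\Lambda(M)$ be the least global dimension of a ring $\End_\Lambda(M\oplus N)$. Over an algebraically closed field we prove that $r_\Lambda$ is bounded by $3$ if $\Lambda$ is tame, and is unbounded if $\Lambda$ is wild. Thus the supremum of $r_\Lambda$ determines the representation type. This answers two questions of Iyama.\par}

\bigskip
Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field. Iyama [I2] introduced the invariants
\[r_\Lambda(M):=\inf\{\gl\End_\Lambda(M\oplus N)\mid N\in\md\Lambda\},\qquad |r_\Lambda|:=\sup\{r_\Lambda(M)\mid M\in\md\Lambda\}.\]
Every value of $r_\Lambda$ is finite [I1], and $r_\Lambda(\Lambda\oplus D\Lambda)$ is Auslander's representation dimension [A]. Iyama showed that $|r_\Lambda|=3$ for tame concealed algebras and that $|r_\Lambda|=\infty$ for controlled wild algebras, and so determined $|r_\Lambda|$ for hereditary algebras [I2; 4.3, 4.6.2, 4.6.3]. In [I2; 4.6.4] he asked whether $|r_\Lambda|=\infty$ for all wild algebras, whether $|r_\Lambda|<\infty$ for all tame algebras, and whether tame algebras have representation dimension at most $3$.

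The third question was answered for special biserial algebras in [EHIS], and recently for all tame algebras by Chen, Chen, Wen and Xia [CCWX; Theorem 1.3]. On the wild side, Oppermann [O] showed that every wild algebra has a one-point extension of representation dimension at least $4$. We answer the first two questions, with the best possible bound.

\hd{Main Theorem} {\it Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field. Then $|r_\Lambda|$ is given by the following table.
\[\begin{array}{|c||c|c|c|}\hline
\Lambda&\text{\rm representation-finite}&\text{\rm tame, representation-infinite}&\text{\rm wild}\\ \hline
|r_\Lambda|&\le2&3&\infty\\ \hline
\end{array}\]
In particular, over a tame algebra every module is a direct summand of a generator-cogenerator whose endomorphism ring has global dimension at most $3$.}

\medskip
The theorem of [CCWX] is the bound for the single module $\Lambda\oplus D\Lambda$; we do not use it. The bound for all modules characterizes tameness, which the representation dimension does not, since wild hereditary algebras have representation dimension $3$. It also implies the finitistic dimension conjecture for all endomorphism rings of modules over tame algebras (\S4.3).

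Most of the paper concerns the tame case. In \S1 we attach to a finite subcategory $\cC$ of $\md\Lambda$ an exact structure on the category of projective presentations, in the manner of [ASo]. If this structure is hereditary, then $\cC$ gives an endomorphism ring of global dimension at most $3$. In \S2 we give two ways of enlarging $\cC$ which keep the structure hereditary. The main one applies to a left exact functor whose dimension is bounded on indecomposable objects (\S2.3). In \S3 we reduce the presentation matrix of a given module block by block and enlarge $\cC$ at each step, until it contains the module. The usual matrix reduction discards objects which do not occur in the given module. We cannot discard them, and tameness is used only to show that their interaction with the module is governed by bounded functors (\S3.3). In \S4 we treat wild algebras, by showing that Iyama's argument for controlled wild algebras applies to every representation embedding.

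The reduction steps of \S3 are versions of the regularization, edge reduction and loop reduction of Drozd [D] and Crawley-Boevey [CB1,2]. The relation between matrix reduction and exact structures is discussed in [BHLR], and bounds on the free part of a tame matrix problem appear in [BS]. The proof in [CCWX] uses a bound on extensions to show that the radical of a tame algebra generates only finitely many indecomposable modules. That strategy is the closest precedent for \S2.3 and suggested the use of a uniform bound here.

\hd{0.1 Notations}
The field $k$ is algebraically closed, modules are finite dimensional left modules, $D:=\Hom_k(-,k)$ and $\nu:=D\Hom_\Lambda(-,\Lambda)$. Functors are $k$-linear, and $ba$ means $a$ followed by $b$. Subcategories of $\md\Lambda$ are full and closed under finite direct sums and direct summands. Such a subcategory $\cC$ is {\it finite} if $\cC=\add C$ for a module $C$. The ideal of morphisms factoring through $\cC$ is $[\cC]$. A {\it right $\cC$-approximation} of $A$ is a morphism $C_0\to A$ with $C_0\in\cC$ through which all morphisms from $\cC$ to $A$ factor. Left approximations are dual.

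Let $\cA$ be a Krull--Schmidt $k$-category with finite dimensional Hom-spaces and radical $\rad$. The simple functors $\cA\to\md k$ are the $S_Z:=\cA(Z,-)/\rad(Z,-)$ with $Z$ indecomposable. We have $S_Z(Z)=k$ and $DS_Z\cong\cA(-,Z)/\rad(-,Z)$. A functor $f$ with $\dim fZ=1$ is {\it generated} by $Z$ if $\cA(Z,V)\to\Hom_k(fZ,fV)$ is onto for all $V$. It is {\it cogenerated} by $Z$ if $\cA(V,Z)\to\Hom_k(fV,fZ)$ is onto for all $V$. A functor with both properties is simple, and $S_Z$ has both. For functors $f,g$ we write $\Hom_k(f,g)$ for the bimodule $(V,V')\mapsto\Hom_k(fV,gV')$.

\hd{0.2 Definition}
We call $\Lambda$ {\it tame} if for each $n$ there are finitely many $(\Lambda,k[z])$-bimodules $B$, free of rank $n$ over $k[z]$, such that every $n$-dimensional indecomposable $\Lambda$-module is isomorphic to some $B/B(z-\zeta)$ with $\zeta\in k$. This includes the representation-finite algebras. We call $\Lambda$ {\it wild} if there is a $(\Lambda,k\langle x,y\rangle)$-bimodule $B$, free of finite rank over $k\langle x,y\rangle$, such that $B\otimes_{k\langle x,y\rangle}-$ preserves indecomposability and non-isomorphism of modules. Every algebra is tame or wild [D][CB1].

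\sect{1 Hereditary subcategories}

\hd{1.1 Presentations}
Let $\cP$ be the category of morphisms $X=(x:X_1\to X_0)$ between projective $\Lambda$-modules. For $X,Y\in\cP$ put
\[H^0(X,Y):=\Hom_\Lambda(X_1,Y_1)\times\Hom_\Lambda(X_0,Y_0),\qquad H^1(X,Y):=\Hom_\Lambda(X_1,Y_0).\]
Then $H^0$ is a category with the same objects as $\cP$, and $H^1$ is an $H^0$-bimodule. Define $d:H^0\to H^1$ by $da:=ya_1-a_0x$. We have $d(ba)=(db)a+b(da)$ and $\cP(X,Y)=\Ker d$. Put $\Ext(X,Y):=\Cok d$.

A {\it conflation} is a sequence $Y\to W\to X$ in $\cP$ which is short exact in both components. Up to isomorphism it has the middle term
\[W(e):=\left(\begin{pmatrix}y&e\\0&x\end{pmatrix}:Y_1\oplus X_1\to Y_0\oplus X_0\right)\]
for some $e\in H^1(X,Y)$, and it gives the usual six-term exact sequences in $\cP(-,-)$ and $\Ext(-,-)$. The functors $cX:=\Cok x$ and $tX:=\Ker\nu x$ from $\cP$ to $\md\Lambda$ are full and dense. On conflations, $c$ is right exact and $t$ is left exact. The isomorphism $DH^1(X,Y)\cong\Hom_\Lambda(Y_0,\nu X_1)$ restricts to a natural isomorphism
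\[D\Ext(X,Y)\cong\Hom_\Lambda(cY,tX).\tag{$*$}\]
We write $\langle e,h\rangle$ for the resulting pairing. We shall use the following facts.

(1) The functor $\Hom_\Lambda(-,\Lambda)$ is a duality between $\cP$ and the corresponding category for $\Lambda^{op}$. It exchanges $c$ and $t$ up to $D$. The word `dually' refers to this duality.

(2) Any morphism $V\to X$ becomes the second map of a conflation after we add to $V$ the object $(1_{X_1})\oplus(0\to X_0)$, which is killed by $t$. Dually, any morphism becomes the first map of a conflation after we add to its target an object killed by $c$.

(3) The category $\cP$ is covariantly finite in the category of all morphisms of $\md\Lambda$: take a left $(\add\Lambda)$-approximation of the source, push out, and take one of the target. Thus $\cP$ has weak cokernels, and dually weak kernels. Hence finitely presented functors on $\cP$ are closed under kernels, cokernels and extensions. The functors $X\mapsto X_i$ are representable, so $X\mapsto U\otimes_\Lambda X_i$ is finitely presented for $U\in\md\Lambda^{op}$. Therefore $H^i(V,-)$, $DH^i(-,V)$ and $D\cP(-,V)$ are finitely presented. With the dual statement, this shows that $D$ preserves finitely presented functors.

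\hd{1.2 Definition}
For a finite subcategory $\cC$ of $\md\Lambda$, put $\cS:=\md\Lambda/[\cC]$ and
\[E_\cC(X,Y):=\{e\in H^1(X,Y)\mid\langle e,h\rangle=0\text{ for all }h\in[\cC](cY,tX)\}.\]
This is a $\cP$-bimodule containing $dH^0$. We call the conflations given by elements of $E_\cC$ {\it $\cC$-exact}. Since $t$ is dense, $(*)$ shows that
\[cY\in\cC\iff E_\cC(-,Y)=dH^0(-,Y).\tag{$**$}\]

\hd{1.2.1 Proposition} {\it For a conflation $Y\to W\to X$ the following are equivalent.

(i) It is $\cC$-exact.

(ii) $\Hom_\Lambda(C,tW)\to\Hom_\Lambda(C,tX)$ is onto for all $C\in\cC$.

(iii) $\Hom_\Lambda(cW,C)\to\Hom_\Lambda(cY,C)$ is onto for all $C\in\cC$.

(iv) $\cP(P,W)\to\cP(P,X)$ is onto for all $P\in\cP$ with $tP\in\cC$.}

\pf Let $W=W(e)$. A morphism $a:P\to X$ lifts to $W$ if and only if $ea\in dH^0$, that is, $\langle e,t(a)h\rangle=0$ for all $h:cY\to tP$. As $t$ is full and dense, this gives (i)$\Leftrightarrow$(iv). All such $a$ lift if and only if $\Ext(P,Y)\to\Ext(P,W)$ is injective, so $(*)$ gives (iv)$\Leftrightarrow$(iii). Finally (i)$\Leftrightarrow$(ii) is dual to (i)$\Leftrightarrow$(iii).\qed

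\hd{1.3 Definition}
We call a finite subcategory $\cC=\add C$ {\it hereditary} if $E_\cC(V,W)\to E_\cC(V,X)$ is onto for every $V\in\cP$ and every $\cC$-exact conflation $Y\to W\to X$. For example, $\cC=0$ is hereditary.

This notion is self-dual. Put $h(X):=\dim\Hom_\Lambda(C,tX)$. By 1.2.1 we have $h(W(e))\le h(X)+h(Y)$, with equality if and only if $e\in E_\cC$. So $\cC$ is hereditary if and only if, for all $e\in E_\cC(X,Y)$ and $e'\in E_\cC(V,X)$, there is $u\in H^1(V,Y)$ such that $h$ takes the value $h(Y)+h(X)+h(V)$ on the object
\[\begin{pmatrix}y&e&u\\0&x&e'\\0&0&v\end{pmatrix}.\]
The same condition says that the maps $E_\cC(W(e'),Y)\to E_\cC(X,Y)$ are onto.

\hd{1.3.1 Proposition} {\it Let $\cC=\add C$ be hereditary. Then cokernels of left $\cC$-approximations and kernels of right $\cC$-approximations lie in $\cC$, and $\gl\End_\Lambda(C)\le3$.}

\pf By 1.1(2), a left $\cC$-approximation has the form $cY\to cW$ for a conflation $Y\to W\to X$, which is $\cC$-exact by 1.2.1. Its cokernel is $cX$. We have $E_\cC(-,W)=dH^0(-,W)$ by $(**)$. By heredity the same holds for $X$, so $cX\in\cC$. The assertion on kernels is dual.

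Given a morphism $C_1\to C_0$ in $\cC$, let $C_2$ be a right $\cC$-approximation of its kernel, and let $C_3\in\cC$ be the kernel of this approximation. Then $\Hom_\Lambda(C,-)$ makes $0\to C_3\to C_2\to C_1\to C_0$ exact. Thus every $\End_\Lambda(C)$-module has projective dimension at most $3$.\qed

\hd{1.3.2 Lemma} {\it Let $\cC\subseteq\cC'$ be finite, with $\cC$ hereditary, and put $\overline E:=E_\cC/E_{\cC'}$. Assume that $\overline E(V,Y)\to\overline E(V,W)\to\overline E(V,X)$ is exact for all $V$ and all $\cC'$-exact conflations $Y\to W\to X$. Then $\cC'$ is hereditary.}

\pf Lift $e\in E_{\cC'}(V,X)$ to $w\in E_\cC(V,W)$. The class of $w$ in $\overline E(V,W)$ comes from some $u\in E_\cC(V,Y)$. Then $w-u$ lies in $E_{\cC'}(V,W)$ and lifts $e$.\qed

\hd{1.4 Proposition} {\it Let $\cC=\add C$, and let $\varphi:\cP\to\md k$ be a finitely generated functor which is left exact on $\cC$-exact conflations. Then there is a module $L$ with the following properties.

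(1) $\cS(L,t-)$ is a factor functor of $\varphi$.

(2) A $\cC$-exact conflation is $\add(C\oplus L)$-exact if and only if $\varphi$ is exact on it.}

\pf For each $X$ choose a conflation whose second map $p:P\to X$ induces a right $\cC$-approximation $tP\to tX$. It is $\cC$-exact; let $e$ be its class. If $a:V\to X$ satisfies $t(a)\in[\cC]$, then $\langle ea,h\rangle=\langle e,t(a)h\rangle=0$ for all $h$, so $a$ factors through $p$. Hence $\varphi_0(X):=\im\varphi(p)$ defines a subfunctor of $\varphi$, and $\varphi/\varphi_0$ factors through the full and dense functor $t:\cP\to\cS$. Take a projective cover $\cS(tV,t-)\to\varphi/\varphi_0$, given by $v\in\varphi(V)$, and put $L:=tV$.

We show that this cover is injective. Let $a:V\to X$ satisfy $\varphi(a)v=\varphi(p)w$. The map $(a,-p):V\oplus P\to X$ is the second map of a $\cC$-exact conflation. Let $K$ be its first term and $j:K\to V$ the projection. By left exactness, $(v,w)$ comes from an element of $\varphi(K)$. This element is congruent modulo $\varphi_0$ to $\varphi(b)v$ for some $b:V\to K$. Thus $jb$ fixes $v$ modulo $\varphi_0$, and $t(jb)$ is invertible in $\cS$ by minimality. Since $aj$ factors through $P$, we get $t(a)=0$ in $\cS$. This proves (1).

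For a $\cC$-exact conflation $Y\to W\to X$, the maps $\varphi_0(W)\to\varphi_0(X)$ and $[\cC](L,tW)\to[\cC](L,tX)$ are onto by 1.2.1. So $\varphi(W)\to\varphi(X)$ is onto if and only if $\Hom_\Lambda(L,tW)\to\Hom_\Lambda(L,tX)$ is. This proves (2).\qed

\sect{2 Admissible bimodules and bounded functors}

\medskip
We pass from $H^0$ to $\cP$ by imposing the equation $da=0$ in several steps. The objects stay the same throughout. Informally, $\cN$ below is the part of the presentation matrix that has not yet been reduced.

\hd{2.1 Definition}
For a family $\cN$ of subspaces $\cN(X,Y)\subseteq H^1(X,Y)$ put
\[\cA(X,Y):=\{a\in H^0(X,Y)\mid da\in\cN(X,Y)\}.\]
We write $\cA',\cA_1,\dots$ for the families attached to $\cN',\cN_1,\dots$. We define {\it admissible} families inductively: $H^1$ is admissible, and every $\cA$-sub-bimodule of an admissible $\cN$ is admissible. By the Leibniz rule, $\cA$ is then a category with $\cP\subseteq\cA\subseteq H^0$, and $\cN$ is an $\cA$-bimodule. For $n\in H^1(X,X)$ put $X+n:=(x+n:X_1\to X_0)$.

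\hd{2.1.1 Lemma} {\it Let $\cN$ be admissible.

(1) For $n\in\cN(X,X)$, the identity maps give an isomorphism $X\to X+n$ in $\cA$. In particular, the conflation given by $e\in\cN(X,Y)$ splits in $\cA$.

(2) $\cA$ is Krull--Schmidt.}

\pf Both assertions hold for $H^1$. Assume them for $\cN$, and let $\cN'$ be a sub-bimodule.

(1) For $n\in\cN'(X,X)$, the identity maps $X\rightleftarrows X+n$ lie in $\cA$. Their differentials $\pm n$ lie in $\cN'$, as $\cN'$ is an $\cA$-bimodule. For the last assertion note that $W(e)=(Y\oplus X)+e$.

(2) An idempotent $\varepsilon\in\cA'(X,X)$ splits in $\cA$, say $\varepsilon=ip$ and $pi=1_Y$. Replace $Y$ by $Y+n$ with $n:=p(di)$. The differentials of $i$ and $p$ become $di-in=(d\varepsilon)i$ and $dp+np=p(d\varepsilon)$. Both lie in $\cN'$, so $\varepsilon$ splits in $\cA'$.\qed

\hd{2.1.2}
Let $f,g$ be functors on $\cA$, and let $\cN\to\Hom_k(f,g)$, $n\mapsto\overline n$, be a surjection of bimodules. Suppose that linear maps $\alpha_V:fV\to gV$ satisfy
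\[\overline{db}=\alpha_{V'}f(b)-g(b)\alpha_V\qquad\text{for all }b\in\cA(V,V').\tag{$\dagger$}\]
Then $\alpha$ is natural exactly for the morphisms $b$ with $\overline{db}=0$. Applying $(\dagger)$ to the isomorphism in 2.1.1(1), we get
\[\alpha_{V+n}=\alpha_V+\overline n,\qquad \alpha_{W(e)}=\begin{pmatrix}\alpha_Y&\overline e\\0&\alpha_X\end{pmatrix}\qquad(n\in\cN(V,V),\ e\in\cN(X,Y)).\]

\hd{2.2 Definition}
Fix an admissible $\cN$ and a finite $\cC$. We call a functor $\cA\to\md k$, of either variance, {\it exact} if its restriction to $\cP$ is finitely presented and is exact on $\cC$-exact conflations. We call $(\cN,\cC)$ a {\it compatible pair} if $\cC$ is hereditary, $\cN\subseteq E_\cC$, and $\cN(V,-)$ and $\cN(-,V)$ are exact for all $V$.

The pair $(H^1,0)$ is compatible. Exact functors remain exact when $\cC$ is enlarged, and when they are restricted to a smaller $\cA'$. Suppose that $(\cN,\cC)$ is compatible and that $\cN/\cN'$ is a finite direct sum of bimodules $\Hom_k(f,g)$ with $f,g$ exact. Then $(\cN',\cC)$ is compatible.

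\hd{2.2.1 Lemma} {\it Let $(\cN,\cC)$ be compatible and $Z$ indecomposable in $\cA$. If $S_Z$ is exact, then so are $\cA(-,Z)$ and $\rad(-,Z)$.}

\pf The functor $\cA(-,Z)$ is the kernel of $H^0(-,Z)\to(H^1/\cN)(-,Z)$. So it is finitely presented and left exact. Let $Y\xrightarrow{i}W\to X$ be $\cC$-exact and $a\in\cA(Y,Z)$. We must extend $a$ along $i$.

Choose $n\in\cN(W,Z)$ with $ni=-da$. The object $W':=W(n)$ is $Z\oplus W$ in $\cA$, and $(a,i):Y\to W'$ is a morphism in $\cP$. It is the first map of a conflation $Y\to W'\to X'$. This conflation is $\cC$-exact by 1.2.1(iii), since $i$ factors through $(a,i)$ in $\cP$. Thus $S_Z(X')$ is the cokernel of $S_Z(Y)\to S_Z(Z)\oplus S_Z(W)$. As $S_Z(i)$ is injective, so is $S_Z(Z)\to S_Z(X')$. Hence $Z\to X'$ has a retraction in $\cA$. Its composite with $W'\to X'$ has the form $(1,b)$, and $a=-bi$.

Finally, $\rad(-,Z)$ is the kernel of the surjection $\cA(-,Z)\to DS_Z$.\qed

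\hd{2.3 Theorem} {\it Let $(\cN,\cC)$ be compatible. Let $\varphi:\cA\to\md k$ be finitely presented on $\cP$ and left (resp.\ right) exact on $\cC$-exact conflations. Assume that $\dim\varphi(V)\le s$ for a constant $s$ and all indecomposable objects $V$ of $\cA$. Then there is a compatible pair $(\cN,\cC')$ with $\cC\subseteq\cC'$ for which $\varphi$ is exact.}

\pf By duality we may assume that $\varphi$ is left exact. Let $\cC=\add C$ and take $L$ as in 1.4. Consider the modules
\[U=\Cok(K\to L^m\oplus C^0),\tag{$\ddagger$}\]
where $K\to L^m$ is any morphism in $\md\Lambda$ and $K\to C^0$ is a left $\cC$-approximation. Let $\cC'$ consist of their direct summands. It contains $\cC$ and $L$. By 1.4(2), it suffices to show that $\cC'$ is finite and hereditary and that $\cN\subseteq E_{\cC'}$.

\smallskip
(i) {\it In $(\ddagger)$, $U/\im L^m$ lies in $\cC$, and $L^m\to U$ is a cokernel of $K\to L^m$ in $\cS$.}

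The first claim is 1.3.1. If $L^m\to A$ vanishes on $K$ in $\cS$, then its restriction to $K$ factors through $C^0$, so it extends to $U$. Now let $U\to A$ restrict to a composite $L^m\to C_1\to A$ with $C_1\in\cC$. Extend $L^m\to C_1$ to $U$. The difference of the two maps $U\to A$ factors through $U/\im L^m$. So the given map is zero in $\cS$.

\smallskip
(ii) {\it Every module $A$ has a right $\cC'$-approximation $A'\to A$ which is monic in $\cS$, where $A'$ has the form $(\ddagger)$ with $m=\dim\cS(L,A)$.}

Take $L^m\to A$ given by a basis of $\cS(L,A)$, and a right $\cC$-approximation $C_0\to A$. Let $K$ be the kernel of $L^m\oplus C_0\to A$, and $K\to C^0$ a left $\cC$-approximation. Put $A':=\Cok(K\to L^m\oplus C_0\oplus C^0)$. We obtain an exact sequence $0\to C^0\to A'\to A$. All morphisms to $A$ from $\cC$ and from $L$ lift to $A'$. It follows that $A'\to A$ is monic in $\cS$.

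Let $U\to A$ be a morphism with $U=\Cok(K_1\to L^l\oplus C_1)$ of the form $(\ddagger)$. Its restriction to $L^l$ lifts to $A'$, and the lift vanishes on $K_1$ in $\cS$. By (i), $U\to A$ lifts to $A'$ in $\cS$. Since morphisms in $[\cC]$ lift, it also lifts in $\md\Lambda$.

\smallskip
(iii) Let $\cR$ be the subcategory of modules $R$ with $\cN\subseteq E_{\add R}$. It contains $\cC$. It contains $L$ by 1.4(2), because conflations given by $\cN$ split in $\cA$. Since $\cN$ is a $\cP$-bimodule, $(*)$ shows that $cI\in\cR$ if and only if $\cN(-,I)\subseteq dH^0(-,I)$. We claim:

{\it (a) If $R\in\cR$ and all morphisms from $K$ to $\cC$ factor through $u:K\to R$, then $\Cok u\in\cR$.}

{\it (b) For $R\in\cR$, $\dim\Hom_\Lambda(R,tV)$ depends only on the isomorphism class of $V$ in $\cA$.}

For (a), write $u$ as $cY\to cW$ for a conflation $Y\to W\to X$. It is $\cC$-exact, so $\cN(-,W)\to\cN(-,X)$ is onto. Hence $\cN(-,X)\subseteq dH^0(-,X)$. For (b), write $R=cI$. The sequence $0\to\cP(V,I)\to\cA(V,I)\to\cN(V,I)\to0$ is exact. So $(*)$ gives
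\[\dim\Hom_\Lambda(R,tV)=\dim\cA(V,I)-\dim\cN(V,I)-\dim H^0(V,I)+\dim H^1(V,I),\]
and (b) follows. By (a) we have $\cC'\subseteq\cR$.

\smallskip
(iv) {\it The indecomposable modules in $\cC'$ have bounded dimension.}

Let $A=tV$ be such a module. Decompose $V\cong\bigoplus V_j$ into indecomposables in $\cA$. Put $B:=\bigoplus tV_j$ and $B':=\bigoplus(tV_j)'$, in the notation of (ii). We use a dimension count as in [Bo]. Take a left $\add(B'\oplus C)$-approximation $u:A\to R$. Then $A$, $R$ and $\Cok u$ lie in $\cR$. Every morphism $A\to B$ factors through $B'$, and hence through $u$. So
\[0\to\Hom_\Lambda(\Cok u,B)\to\Hom_\Lambda(R,B)\to\Hom_\Lambda(A,B)\to0\]
is exact. By (b), the three dimensions are unchanged if the second argument $B$ is replaced by $A$. Hence $\Hom_\Lambda(R,A)\to\Hom_\Lambda(A,A)$ is onto, and $u$ is a split monomorphism. Thus $A$ lies in $\cC$ or is a direct summand of some $U:=(tV_j)'$.

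We have $\dim\cS(L,tV_j)\le\dim\varphi(V_j)\le s$. By (i) and (ii), $U$ has a submodule $U_0$ with $\dim U_0\le s\dim L$ and $U/U_0\cong\bigoplus C_i^{m_i}$, where the $C_i$ are the indecomposables in $\cC$. After a base change in each $C_i^{m_i}$, all but at most $\dim\Ext^1_\Lambda(C_i,U_0)$ copies of $C_i$ split off from $U$. The remaining summand of $U$ has dimension bounded in terms of $s$, $L$ and $C$.

\smallskip
(v) {\it $\cC'$ is finite.}

This is the standard Harada--Sai argument (cf.\ [ARS; VI.1]). Let $A_0\to D\Lambda$ be a right $\cC'$-approximation. Given $A_n\in\cC'$, take the direct sum of the minimal right almost split maps ending at its indecomposable summands, and compose it with a right $\cC'$-approximation of the source. This gives a radical morphism $A_{n+1}\to A_n$ in $\cC'$ through which all radical morphisms from $\cC'$ to $A_n$ factor. By (iv) and the Harada--Sai lemma, $A_n\to A_0$ is zero for some $n$. An indecomposable $A\in\cC'$ has a nonzero morphism to $D\Lambda$. This would factor through $A_n\to A_0$ unless $A$ is a summand of $A_0\oplus\dots\oplus A_{n-1}$.

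\smallskip
(vi) Since $\cC'\subseteq\cR$, we have $\cN\subseteq E_{\cC'}$. By $(*)$ and (ii), the dual of $(E_\cC/E_{\cC'})(V,Y)$ is
\[([\cC']/[\cC])(cY,tV)\cong\cS(cY,(tV)').\]
By 1.2.1(iii), this functor of $Y$ is exact in the middle on $\cC$-exact conflations. So $\cC'$ is hereditary by 1.3.2.\qed

\hd{2.4}
Our second construction pulls back an exact structure from a quiver $Q$. For a generator $G$ of $\md kQ$, call a short exact sequence {\it $G$-exact} if $\Hom_{kQ}(G,-)$ keeps it exact. Let $\Ext^1_G\subseteq\Ext^1_{kQ}$ be the subfunctor given by these sequences [ASo].

\hd{Proposition} {\it Let $(\cN,\cC)$ be compatible, and let $Q$ be the Kronecker quiver or a disjoint union of Dynkin quivers. Let $\Phi:\cA\to\md kQ$ be a functor whose component at each vertex is exact. Assume that there is a generator $G$ such that the induced map $E_\cC(V,V')\to\Ext^1_{kQ}(\Phi V,\Phi V')$ has image $\Ext^1_G(\Phi V,\Phi V')$ for all $V,V'$. Then, for any finite set of finitely presented functors $\sigma:\md kQ\to\md k$, there is a compatible pair $(\cN,\cC')$ with $\cC\subseteq\cC'$ for which all $\sigma\Phi$ are exact.}

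\pf Each $\sigma$ has a resolution of length at most $2$ by functors $\Hom_{kQ}(B,-)$. Choose $G'$ such that $\add G'$ contains $G$ and all these $B$, and such that right $(\add G')$-approximations have kernels in $\add G'$.

This is possible, as in [I2; 4.3]. In the Dynkin case take all indecomposables. In the Kronecker case, let $B_0$ be the sum of the non-preinjective indecomposable summands of $G$ and of the modules $B$. Only finitely many indecomposables embed in powers of $B_0$. Indeed, none of them is preinjective. The regular ones lie in finitely many tubes and have bounded length. The preprojective ones $P$ have bounded length because $\dim\Hom_{kQ}(P,B_0)$ is bounded. Let $G'$ be the sum of these indecomposables and of all preinjective indecomposables up to a sufficiently large dimension. The latter have no nonzero morphisms to indecomposables outside $\add G'$. So the minimal approximation of such an indecomposable, and its kernel, embed in a power of $B_0$.

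Apply 1.4 to $\varphi:=\Hom_{kQ}(G',\Phi-)$. We get a finite $\cC'\supseteq\cC$ such that a $\cC$-exact conflation is $\cC'$-exact if and only if its image under $\Phi$ is $G'$-exact. Then all $\sigma\Phi$ are exact. We have $\cN\subseteq E_{\cC'}$ by 2.1.1(1), and
\[(E_\cC/E_{\cC'})(V,V')\cong(\Ext^1_G/\Ext^1_{G'})(\Phi V,\Phi V').\]
On $G'$-exact sequences, $\Ext^1_G(\Phi V,-)$ is exact in the middle, and $\Ext^1_{G'}(\Phi V,-)$ is right exact by the choice of $G'$. So their quotient is exact in the middle, and $\cC'$ is hereditary by 1.3.2.\qed

\sect{3 Reduction over tame algebras}

\medskip
In this section $\Lambda$ is tame, and we fix an object $T\in\cP$.

\hd{3.1 Definition}
Let $(\cN,\cC)$ be compatible. We call a functor $f:\cA\to\md k$ {\it adapted} if it has a finite filtration whose factors are exact, and each factor is simple or vanishes on $T$. Adapted functors are exact. A compatible pair $(\cN',\cC')$ is a {\it refinement} of $(\cN,\cC)$ if $\cN'\subseteq\cN$, $\cC\subseteq\cC'$, and every adapted functor on $\cA$ restricts to an adapted functor on $\cA'$. This relation is transitive. It suffices to check the last condition for the exact functors $S_U$ with $U$ a summand of $T$ in $\cA$.

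\hd{3.1.1}
If $(\cN/\cN')(U,-)=0$, then $\cA'(U,-)=\cA(U,-)$, and dually. So if $U$ is indecomposable and $\cN/\cN'$ vanishes on $U$ in both variables, then $S_U$ remains simple on $\cA'$. If such a $U$ is a summand of $T$ in $\cA$, then it remains one in $\cA'$.

\hd{3.2 Theorem} {\it Let $(\cN,\cC)$ be compatible, and let $\cN'\subseteq\cN$ be a sub-bimodule such that $\cN/\cN'\cong\Hom_k(f,g)$ with $f$ and $g$ adapted. Then $(\cN,\cC)$ has a refinement of the form $(\cN',\cC')$.}

\medskip
We prove this in 3.5. Tameness enters only through the next lemma, whose statement is self-dual.

\hd{3.2.1 Lemma} {\it There is no morphism of varieties $x:k^2\to\Hom_\Lambda(X_1,X_0)$, with $X_1,X_0$ projective, whose values are indecomposable and pairwise non-isomorphic in $\cP$.}

\pf Suppose that there is one. Only finitely many indecomposables of $\cP$ have zero cokernel, and the others are minimal presentations. So for all but finitely many $\xi\in k^2$ the modules $\Cok x(\xi)$ are indecomposable and pairwise non-isomorphic. Their dimensions are bounded. For a nonzero bimodule $B$ as in 0.2, the set of pairs $(\xi,\zeta)$ with $\Cok x(\xi)\cong B/B(z-\zeta)$ is constructible by Chevalley's theorem. It projects injectively to the $\zeta$-line, so its dimension is at most $1$. The images in $k^2$ of finitely many such sets cannot have finite complement. This contradicts tameness.\qed

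\hd{3.3 Lemma} {\it Let $(\cN,\cC)$ be compatible. Let $X,Z$ be indecomposable summands of $T$ in $\cA$, equal if isomorphic, such that $S_X$ and $S_Z$ are exact. Let $\cN_1\subseteq\cN$ be a sub-bimodule with
\[\cN/\cN_1\cong\Hom_k(p,S_Z)\oplus\Hom_k(S_X,q),\]
where $p,q$ are exact and vanish on $T$. Then there are a refinement $(\cN_1,\cC_1)$ and adapted functors $f^+\subseteq S_X$ and $g^+=S_Z/g^-$ on $\cA_1$ with the following properties.

(1) $S_X/f^+$ and $g^-$ are exact and vanish on $T$.

(2) On $\cA_1$, $f^+$ is generated by $X$ and $g^+$ is cogenerated by $Z$.

(3) If $X\ne Z$, then $f^+$ and $g^+$ are simple. If $X=Z$, then the composite $\iota:f^+\to S_Z\to g^+$ has an exact and simple image.}

\pf Let $\delta:\cA\to\Hom_k(p,S_Z)$ be the first component of $d$ modulo $\cN_1$. It satisfies $\delta(ab)=\delta(a)p(b)+S_Z(a)\delta(b)$.

\smallskip
(i) For $a\in\rad(V,Z)$ we have $S_Z(a)=0$. So $v\mapsto(a\mapsto\delta(a)v)$ is a natural transformation $p\to D\rad(-,Z)$ on $\cA$. Let $\varphi$ be its kernel. By 2.2.1, $\varphi$ is finitely presented and left exact.

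Every linear form on $S_Z(V)$ is $S_Z(a)$ for some $a\in\cA(V,Z)$, which is unique modulo the radical. So we can define $\alpha_V:\varphi(V)\to S_Z(V)$ by
\[S_Z(a)\alpha_V(v):=-\delta(a)v\qquad(a\in\cA(V,Z),\ v\in\varphi(V)).\]
For $b\in\cA(V,V')$, $a\in\cA(V',Z)$ and $v\in\varphi(V)$ we have
\[S_Z(a)\alpha_{V'}\varphi(b)v=-\delta(ab)v+S_Z(a)\delta(b)v=S_Z(a)\bigl(S_Z(b)\alpha_Vv+\delta(b)v\bigr).\]
Thus $\alpha$ satisfies $(\dagger)$ for the surjection $\cN\to\Hom_k(\varphi,S_Z)$. In particular it is natural on $\cA_1$.

\smallskip
(ii) {\it We have $\dim\varphi(V)\le4$ for every indecomposable object $V$ of $\cA$.}

Suppose that $\dim\varphi(V)\ge5$. Then $V\not\cong Z$, since $\varphi(Z)=0$. As $\cA(V,V)$ is local, $\varphi(V)$ has a basis $e_1,e_2,\dots$ in which $\rad(V,V)$ acts by strictly triangular matrices. Put $W:=V^2\oplus Z^5$. Then $\varphi(W)=\varphi(V)\otimes k^2$, and $S_Z(W)$ has a basis $z_1,\dots,z_5$. For $(\lambda,\mu)\in k^2$, let $u_1,\dots,u_5$ be the linear forms $(1,0)$, $(0,1)$, $(1,1)$, $(1,\lambda)$, $(1,\mu)$ on $k^2$. Define a surjection $\alpha_{\lambda\mu}:\varphi(W)\to S_Z(W)$ by
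\[e_i\otimes w\mapsto u_i(w)z_i\quad(i\le5),\qquad e_i\otimes w\mapsto0\quad(i>5).\]
By 2.1.2 there is $n\in\cN(W,W)$, depending affine-linearly on $(\lambda,\mu)$, such that $W_{\lambda\mu}:=W+n$ has $\alpha_{W_{\lambda\mu}}=\alpha_{\lambda\mu}$.

A morphism $b:W_{\lambda\mu}\to W_{\lambda'\mu'}$ in $\cP$ is an element of $\cA(W,W)$ with $\alpha_{\lambda'\mu'}\varphi(b)=S_Z(b)\alpha_{\lambda\mu}$. The map $\varphi(b)$ is block triangular, and every diagonal block equals the $2\times2$ matrix $S_V(b)$. It sends $\Ker\alpha_{\lambda\mu}$ into $\Ker\alpha_{\lambda'\mu'}$. Hence $S_V(b)$ sends $\Ker u_i$ into $\Ker u_i'$ for $i\le5$. The first three conditions force $S_V(b)$ to be a scalar $\gamma$.

If $b$ is invertible, the last two conditions give $(\lambda,\mu)=(\lambda',\mu')$. If $b$ is an endomorphism, then $b-\gamma$ is zero on $S_V(W)$. It is nilpotent on $\varphi(W)$, and hence on $S_Z(W)$. So $b-\gamma$ is nilpotent. Thus the $W_{\lambda\mu}$ are indecomposable and pairwise non-isomorphic in $\cP$, contrary to 3.2.1.

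\smallskip
(iii) {\it The functor $g^+:=\Cok\alpha$ on $\cA_1$ is cogenerated by $Z$.}

Let $a\in\cA(V,Z)$ satisfy $S_Z(a)\alpha_V=0$. Then the linear form $\delta(a)$ on $p(V)$ vanishes on $\varphi(V)$. By the definition of $\varphi$, it equals $\delta(a')$ for some $a'\in\rad(V,Z)$. Since $q(Z)=0$, the morphism $a-a'$ lies in $\cA_1$. It satisfies $S_Z(a-a')=S_Z(a)$.

\smallskip
(iv) Dually, the second component of $d$ gives a right exact factor functor $\psi$ of $q$, of dimension at most $4$ on indecomposables. It also gives maps $\alpha':S_X\to\psi$ satisfying $(\dagger)$, such that $f^+:=\Ker\alpha'$ is generated by $X$ on $\cA_1$.

Apply 2.3 twice to enlarge $\cC$ so that $\varphi$ and $\psi$ are exact. Then $\cN\subseteq E_\cC$ still holds, and $(\cN_1,\cC)$ is compatible. Define a functor $\Phi$ from $\cA_1$ to representations of a quiver $Q$ by
\[\varphi\xrightarrow{\alpha}S_Z,\quad S_X\xrightarrow{\alpha'}\psi\quad(X\ne Z),\qquad\text{or}\qquad\varphi\xrightarrow{\alpha}S_Z\xrightarrow{\alpha'}\psi\quad(X=Z).\]
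By 2.1.2, $\cN(V,V')$ maps onto $\Ext^1_{kQ}(\Phi V,\Phi V')$. So 2.4 applies with $G=kQ$. We obtain a compatible pair $(\cN_1,\cC_1)$ for which the kernels, images and cokernels of $\alpha$ and $\alpha'$ are exact. If $X=Z$, we also make $\im\iota$, $\Ker\iota$ and $\Cok\iota$ exact. Since $\varphi(T)=0=\psi(T)$, we have (1) and (2).

If $X\ne Z$, then $\cA_1(Z,-)=\cA(Z,-)$ and $\cA_1(-,X)=\cA(-,X)$ by 3.1.1. So $g^+$ is generated by $Z$ and $f^+$ is cogenerated by $X$, and both are simple. If $X=Z$, then $\im\iota$ is generated and cogenerated by $Z$, and $\Ker\iota$ and $\Cok\iota$ vanish on $T$. This proves (3). It also shows that $f^+$, $g^+$, $S_X$ and $S_Z$ are adapted on $\cA_1$. For the other indecomposable summands $U$ of $T$, the functor $S_U$ remains simple by 3.1.1.\qed

\hd{3.4 Lemma} {\it In the situation of 3.3, let $\cN_2\subseteq\cN_1$ be a sub-bimodule with $\cN_1/\cN_2\cong\Hom_k(f^+,g^+)$. Assume that $\cA_2(X,Z)=\cA_1(X,Z)$. Then $(\cN_1,\cC_1)$ has a refinement $(\cN_2,\cC_2)$.}

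\pf Put $\iota:=0:f^+\to g^+$ if $X\ne Z$. Let $\delta:\cA_1\to\Hom_k(f^+,g^+)$ be induced by $d$. It vanishes on $\cA_1(X,Z)$ by assumption. Using $f^+(X)=k$ and 3.3(2), define $\beta_V:f^+V\to g^+V$ by
\[\beta_Vf^+(a):=\delta(a)\qquad(a\in\cA_1(X,V)).\]
To see that this is well defined, let $f^+(a)=0$. Then $g^+(b)\delta(a)=\delta(ba)-\delta(b)f^+(a)=0$ for all $b\in\cA_1(V,Z)$. Since $Z$ cogenerates $g^+$, we get $\delta(a)=0$. The Leibniz rule gives $(\dagger)$ for $\beta$. So $\cA_2$ consists of the morphisms of $\cA_1$ for which $\beta$ is natural, and we have a functor
\[\Phi:=(\iota,\beta:f^+\rightrightarrows g^+):\cA_2\to\md kQ\]
to representations of the Kronecker quiver.

Let $G$ be the sum of $kQ$ and the module which represents $\Ker\iota$. A sequence is $G$-exact if and only if it splits after forgetting the arrow $\beta$. Since $\Ker\iota$ is exact on $\cA_1$, $\Phi$ sends $E_{\cC_1}$ into $\Ext^1_G$. By 2.1.2, $\cN_1\subseteq E_{\cC_1}$ already maps onto $\Ext^1_G$. So 2.4 applies to $\Phi$ and $(\cN_2,\cC_1)$.

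We claim that $S_R\Phi$ is simple for every indecomposable summand $R$ of $\Phi T$. On $R$, the map $\iota$ is invertible if $X=Z$, and zero otherwise. By 2.1.2 we can write $R=\Phi\widetilde R$, where $\widetilde R=Z^l+n$ or $\widetilde R=(X^l\oplus Z^m)+n$ respectively, with $n$ in $\cN_1$. By 3.3(2) and (3), every morphism $R\to\Phi V$ or $\Phi V\to R$ is induced by a morphism $\widetilde R\to V$ or $V\to\widetilde R$ of $\cA_1$. Here, if $X=Z$, we use that such a morphism is determined by its component on $f^+$ or $g^+$ respectively. These lifts commute with $\beta$, so they lie in $\cA_2$. Thus $S_R\Phi$ is generated and cogenerated by $\widetilde R$, which proves the claim.

Every finitely presented functor $\sigma$ on $\md kQ$ has a finite filtration by finitely presented functors, in which each factor vanishes on $\Phi T$ or is one of these $S_R$. Indeed, if $\sigma(R)\ne0$, take the images of $\Hom_{kQ}(R,-)$ and of its radical under a nonzero map to $\sigma$, and use induction on $\dim\sigma(\Phi T)$. Do this for the two vertex functors and for $\im\iota$. By 2.4, choose $\cC_2$ so that all the factors become exact after composition with $\Phi$. Then $f^+$, $g^+$ and $\im\iota$ are adapted on $\cA_2$.

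These three functors include the simple functors of $\cA_1$ at $X$ and $Z$. The decomposition of $T$ in $\cA$ is still valid in $\cA_1$, since $(\cN/\cN_1)(T,T)=0$. At the other indecomposable summands of $T$, the simple functors remain simple by 3.1.1.\qed

\hd{3.5 Proof of 3.2}
We say that $(f,g)$ can be {\it removed} if the conclusion of 3.2 holds. Let $f'\subseteq f$ and $g'\subseteq g$ be terms of the filtrations in 3.1. To remove $(f,g)$, it suffices to remove $(f',g)$ and then $(f/f',g)$. It also suffices to remove $(f,g/g')$ and then $(f,g')$. We use induction on $\dim fT+\dim gT$.

\smallskip
(i) If $fT=0=gT$, take $\cC'=\cC$. By 3.1.1, every $S_U$ with $U$ a summand of $T$ remains simple.

\smallskip
(ii) If the filtration of $f$ or of $g$ has two factors which are nonzero on $T$, cut it between them and apply the induction hypothesis twice. So we may assume that each filtration has at most one such factor.

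\smallskip
(iii) Let $fT=0$, and let $g_2/g_1=S_Z$ be the factor of $g$ which is nonzero on $T$. Remove $(f,g/g_2)$ by (i), then $(f,S_Z)$ by 3.3 with $X=Z$ and $q=0$, and then $(f,g_1)$ by (i). The case $gT=0$ is dual.

\smallskip
(iv) Let $f_2/f_1=S_X$ and $g_2/g_1=S_Z$ be the factors which are nonzero on $T$, where $X=Z$ if they are isomorphic. Once $(f_2,g/g_1)$ is removed, $(f_2,g_1)$ and $(f/f_2,g)$ can be removed by induction. So we may assume that $f_2=f$ and $g_1=0$. Put $p:=f_1$ and $q:=g/S_Z$. The bimodule $\Hom_k(f,g)$ gives a chain $\cN\supseteq\cN_0\supseteq\cN_1\supseteq\cN'$ with successive factors
\[\Hom_k(p,q),\qquad\Hom_k(p,S_Z)\oplus\Hom_k(S_X,q),\qquad\Hom_k(S_X,S_Z).\]
By (i), $(\cN_0,\cC)$ is a refinement, and $S_X,S_Z$ are still simple on $\cA_0$. By 3.3 we get a further refinement $(\cN_1,\cC_1)$. Note that $\cA_1(X,Z)=\cA_0(X,Z)$. There are two cases.

\smallskip
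{\it Case 1: $\cA'(X,Z)=\cA_1(X,Z)$.} The bimodule $\Hom_k(f^+,g^+)$ is a factor of $\Hom_k(S_X,S_Z)$, and we remove $(f^+,g^+)$ by 3.4. Then we remove $(f^+,g^-)$ and $(S_X/f^+,S_Z)$ by induction.

\smallskip
{\it Case 2: there is $r\in\cA_0(X,Z)$ with $dr\notin\cN'$.} Since $d(1)=0$, we may take $r$ in the radical of $\cA_0$, and we normalize $dr$ to be $1$ in $\Hom_k(S_X(X),S_Z(Z))=k$. As $p$ and $q$ vanish on $T$, we have $f(r)=0$ and $g(r)=0$. So for $a\in\cA_0(V,X)$ and $b\in\cA_0(Z,V')$ the Leibniz rule gives
\[d(bra)\equiv b(dr)a\equiv S_Z(b)S_X(a)\pmod{\cN'}.\]
Hence the ideal $J$ of $\cA_0$ generated by $r$ is contained in $\cA_1$, and $d$ maps it onto $\cN_1/\cN'$. Thus $\cA_1=\cA'+J$. The endomorphisms in $J$ are nilpotent, so $J$ lies in the radical of $\cA_1$. Therefore every simple functor on $\cA_1$ remains simple on $\cA'$, and $(\cN',\cC_1)$ is a refinement.\qed

\hd{3.6 Theorem} {\it If $\Lambda$ is tame, then every $\Lambda$-module lies in a hereditary subcategory of $\md\Lambda$.}

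\pf Write the module as $cT$. Take a composition series $\Lambda=I_0\supset\dots\supset I_m=0$ of the bimodule $\Lambda$, and put $\cN_j(X,Y):=\Hom_\Lambda(X_1,I_jY_0)$. These are $H^0$-bimodules. Since $k$ is algebraically closed, $I_j/I_{j+1}\cong S\otimes_kS'$ for a simple left module $S$ and a simple right module $S'$. Hence $\cN_j/\cN_{j+1}\cong\Hom_k(f,g)$ with
\[fX:=DS\otimes_\Lambda X_1,\qquad gY:=S'\otimes_\Lambda Y_0.\]
All functors $X\mapsto S'\otimes_\Lambda X_i$ with $S'$ simple are simple on $H^0$ and exact, so they are adapted for $(H^1,0)$. Applying 3.2 $m$ times, we obtain a refinement $(0,\cC)$ of $(H^1,0)$. Its category $\cA$ is $\cP$.

Let $Z$ be an indecomposable summand of $T$ in $\cP$. One of the functors $X\mapsto S'\otimes_\Lambda X_i$ is nonzero on $Z$. It is still adapted, so $S_Z$ is one of its factors and is exact. By 2.2.1, $\cP(-,Z)$ is exact. Thus every $\cC$-exact conflation starting at $Z$ splits, and $cZ\in\cC$ by $(**)$.\qed

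\sect{4 The function $r_\Lambda$}

\hd{4.1}
We use Rouquier's theorem that the stable module category of the exterior algebra $\Gamma$ of $k^n$ has dimension $n-1$ [R]. It has the following consequence (see also [I2; 4.6]). Let $U\in\md\Gamma$, and suppose that every $\Gamma$-module is a direct summand of a module $Y$ with an exact sequence $0\to U_m\to\dots\to U_0\to Y\to0$, where all $U_i\in\add U$. Then $m\ge n-1$.

\hd{Theorem} {\it Let $\Gamma$ be the exterior algebra of $k^n$. Let $F:\md\Gamma\to\md\Lambda$ be an exact functor such that $FX\cong FY$ implies $X\cong Y$. Then $r_\Lambda(F\Gamma)\ge n-1$.}

\pf Put $M:=F\Gamma$. Then $F\cong M\otimes_\Gamma-$ has the right adjoint $G:=\Hom_\Lambda(M,-)$. For the unit $\eta:X\to GFX$, the map $F\eta$ is a split monomorphism. Hence $F(\Ker\eta)=0$ and $FGFX\cong F(X\oplus\Cok\eta)$. By assumption, $GFX\cong X\oplus\Cok\eta$. So every $\Gamma$-module $X$ is a direct summand of $GFX$. In the terminology of [I2; 1.6], the morphism from $\Gamma$ to the endomorphism ring of $M$ is quasi-split, and we conclude as in [I2; 4.6.2].

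Let $C=M\oplus N$ and $m:=\gl\End_\Lambda(C)<\infty$. Take a projective resolution of length $m$ of the $\End_\Lambda(C)$-module $\Hom_\Lambda(C,FX)$, and multiply it by the idempotent corresponding to $M$. We obtain an exact sequence
\[0\to GC_m\to\dots\to GC_0\to GFX\to0\]
of $\Gamma$-modules with $C_i\in\add C$. Rouquier's theorem with $U=GC$ gives $m\ge n-1$.\qed

\hd{4.2 Proof of the Main Theorem}
Let $\Lambda$ be tame and $M\in\md\Lambda$. By 3.6, $M\oplus\Lambda\oplus D\Lambda$ lies in a hereditary subcategory $\add C$. By 1.3.1, the generator-cogenerator $M\oplus C$ has an endomorphism ring of global dimension at most $3$. So $|r_\Lambda|\le3$. By Auslander's theorem [A] (see [I2; 4.1.3]), $|r_\Lambda|\le2$ holds if and only if $\Lambda$ is representation-finite. This gives the first two entries of the table.

Let $\Lambda$ be wild, and let $\Gamma$ be the exterior algebra with generators $\gamma_1,\dots,\gamma_n$. For $X\in\md\Gamma$, let $x$ act on $X^{n+1}$ by a diagonal matrix of distinct scalars. Let $y$ act by the matrix with identities just above the diagonal, $\gamma_1,\dots,\gamma_n$ just below it, and zeros elsewhere. This is the usual exact and fully faithful functor from $\md\Gamma$ to $k\langle x,y\rangle$-modules. Its composite with the functor in 0.2 satisfies the assumption of 4.1. Hence $|r_\Lambda|\ge n-1$ for all $n$.\qed

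\hd{4.3 Corollary} {\it If $\Lambda$ is tame, then $\End_\Lambda(M)$ has finite left and right little finitistic dimension for every $M\in\md\Lambda$.}

\pf The algebra $\End_\Lambda(M)$ has the form $e\Gamma e$ for an idempotent $e$ of an algebra $\Gamma$ with $\gl\Gamma\le3$. Such an algebra, and likewise its opposite, has finite little finitistic dimension by Igusa and Todorov [IT].\qed

\hd{4.4 Question}
The function $r_\Lambda$ is defined in [I2] for all artin algebras and orders. Our proof in the tame case needs an algebraically closed field, and it does not cover orders. Is $|r_\Lambda|$ either at most $3$ or infinite for every artin algebra, and for every order in a semisimple algebra?

\bigskip
{\footnotesize
\begin{center}{\bf References}\end{center}
\parindent0pt\parskip2pt

[A] M. Auslander: Representation dimension of Artin algebras. Queen Mary College Mathematics Notes, London, 1971.

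[ARS] M. Auslander, I. Reiten, S. O. Smal\o: Representation theory of Artin algebras. Cambridge University Press, 1995.

[ASo] M. Auslander, \O. Solberg: Relative homology and representation theory I. Comm. Algebra 21 (1993), 2995--3031.

[Bo] K. Bongartz: A generalization of a theorem of M. Auslander. Bull. London Math. Soc. 21 (1989), 255--256.

[BHLR] T. Br\"ustle, S. Hassoun, D. Langford, S. Roy: Reduction of exact structures. J. Pure Appl. Algebra 224 (2020), 106212.

[BS] T. Br\"ustle, V. V. Sergeichuk: Estimate of the number of one-parameter families of modules over a tame algebra. Linear Algebra Appl. 365 (2003), 115--133.

[CCWX] L. Chen, Z. Chen, Y. Wen, W. Xia: Auslander-Reiten translation and the representation dimension of tame algebras. arXiv:2611.41684.

[CB1] W. W. Crawley-Boevey: On tame algebras and bocses. Proc. London Math. Soc. (3) 56 (1988), 451--483.

[CB2] W. W. Crawley-Boevey: Matrix problems and Drozd's theorem. Banach Center Publ. 26, Part 1 (1990), 199--222.

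[D] Yu. A. Drozd: Tame and wild matrix problems. Lecture Notes in Math. 832, Springer, 1980, 242--258.

[EHIS] K. Erdmann, T. Holm, O. Iyama, J. Schr\"oer: Radical embeddings and representation dimension. Adv. Math. 185 (2004), 159--177.

[I1] O. Iyama: Finiteness of representation dimension. Proc. Amer. Math. Soc. 131 (2003), 1011--1014.

[I2] O. Iyama: Rejective subcategories of artin algebras and orders. arXiv:math/0311281.

[IT] K. Igusa, G. Todorov: On the finitistic global dimension conjecture for Artin algebras. Fields Inst. Commun. 45 (2005), 201--204.

[O] S. Oppermann: Wild algebras have one-point extensions of representation dimension at least four. J. Pure Appl. Algebra 213 (2009), 1945--1960.

[R] R. Rouquier: Representation dimension of exterior algebras. Invent. Math. 165 (2006), 357--367.

}
\end{document}
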